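\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\heading}[2]{\vspace{0.6cm}\noindent{\bf #1. {\em #2}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The repetitivity threshold for non-rectifiable Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A subset $\mD$ of $\RR^d$ is a {\em Delone set} if its points stay a definite distance apart and every ball of some fixed radius meets it. It is {\em rectifiable} if it admits a bi-Lipschitz bijection onto $\ZZ^d$. For $r>0$, let $R(r)$ be the infimum of the radii $R$ such that, for every $x\in\RR^d$, every ball of radius $R$ contains a ball $B(x',r)$ with
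$$(\mD-x')\cap B(0,r)=(\mD-x)\cap B(0,r).$$
The set is {\em repetitive} if this {\em repetitivity function} is finite. The {\em hull} of $\mD$ is the closure of its set of translates in the Chabauty topology. We call $\mD$ {\em uniquely ergodic} if its hull carries a single translation-invariant probability measure.

Non-rectifiable Delone sets exist for all $d\geq2$, by the work of Burago and Kleiner \cite{BK1} and of McMullen \cite{McM}. Aliste-Prieto, Coronel and Gambaudo \cite{ACG} proved that none of them satisfies $R(r)=O(r)$. Cortez and Navas \cite{CN} then found non-rectifiable subsets of $\ZZ^d$ that are repetitive and uniquely ergodic, as well as examples with any prescribed simplex of invariant measures. They controlled $R$ only along a sequence of radii, and raised the problem of how slowly it can grow. Two bounds have been obtained since. Inoquio-Renteria and Viera \cite{IV} showed that $R(r)=O(r(\log r)^p)$ implies rectifiability if $p<1/d$. Bhat and Dymond \cite{BD} built non-rectifiable sets with $R(r)=o\big(r(\log r/\log\log r)^p\big)$ for all $p>2/d$, and left open whether $O(r(\log r)^{1/d})$ can be reached. We determine the exact order of the threshold, which lies slightly above this last function.

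\vspace{0.4cm}

\noindent{\bf Main Theorem.} {\em For each $d\geq2$ there are constants $0<c_d<C_d$ with the following properties. Some non-rectifiable, uniquely ergodic Delone subset of $\ZZ^d$ satisfies
$$R(r)\leq C_d\; r\,(\log r\cdot\log\log r)^{1/d}\qquad\mbox{for all large } r.$$
On the other hand, a Delone set in $\RR^d$ is rectifiable whenever}
$$R(r)\leq c_d\; r\,(\log r\cdot\log\log r)^{1/d}\qquad\mbox{\em for all large } r.$$

\vspace{0.2cm}

Here is an informal reason for the second logarithm. A non-rectifiable set needs dense regions and sparse regions. If $R(r)\approx Hr$, a dense region must contain a sparse spot of size $r$ in every cube of side $Hr$, and conversely. This uses a proportion $H^{-d}$ of the volume at each dyadic scale. But an isolated spot of any size between $r/H$ and $r$ is itself a patch of size $r$, and has to be repeated as well. There are about $\log H$ such sizes, so the contrast between the two kinds of regions decays at the rate $H^{-d}\log H$ per scale.

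This rate governs all growth conditions on $R$. Call a non-decreasing function $h:[1,\infty)\to[2,\infty)$ a {\em gauge}, and say that $\mD$ is {\em $h$-repetitive} if $R(r)\leq r\,h(r)$ for all large $r$. Put
$$\Phi_h(r):=\int_1^r\frac{\log h(t)}{h(t)^d}\,\frac{dt}{t},\qquad
\Lambda(h):=\liminf_{r\to\infty}\frac{\Phi_h(r)}{\log\log r}.$$
Formulas defining gauges are meant for large $r$ only. Choquet simplices are assumed to be nonempty, compact and metrizable.

\vspace{0.4cm}

\noindent{\bf Main Theorem (extended).} {\em For each $d\geq2$ there are constants $0<\lambda_d^-\leq\lambda_d^+<\infty$ such that the following holds for every gauge $h$.
\begin{itemize}
\item[\rm(i)] If $\Lambda(h)>\lambda_d^+$, then all $h$-repetitive Delone sets in $\RR^d$ are rectifiable.
\item[\rm(ii)] If $\Lambda(h)<\lambda_d^-$, then some $h$-repetitive Delone subset of $\ZZ^d$ is non-rectifiable and uniquely ergodic.
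\item[\rm(iii)] If $\Phi_h(\infty)=\infty$, then all $h$-repetitive Delone sets in $\RR^d$ are uniquely ergodic.
\item[\rm(iv)] If $\Phi_h(\infty)<\infty$, then every Choquet simplex is affinely homeomorphic to the set of invariant probability measures on the hull of some non-rectifiable, $h$-repetitive Delone subset of $\ZZ^d$.
\end{itemize}}

\vspace{0.2cm}

The Main Theorem follows, because $h(r)=\kappa(\log r\cdot\log\log r)^{1/d}$ has $\Lambda(h)=1/(d\kappa^d)$. We do not determine the best constants. For conditions that ignore constant factors, however, the answer is complete. Indeed, for $\kappa\geq1$ we have $\kappa^{-d}\Phi_h\leq\Phi_{\kappa h}\leq\kappa^{-d}(1+\log_2\kappa)\Phi_h$. Hence {\em the bound $R(r)=O(r\,h(r))$ forces rectifiability if and only if $\Lambda(h)=\infty$, and it forces unique ergodicity if and only if $\Phi_h(\infty)=\infty$.} For instance, the bound
$$R(r)=O\big(r(\log r)^{1/d}(\log\log r)^{p/d}\big)$$
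forces rectifiability exactly when $p<1$, and unique ergodicity exactly when $p\leq2$. The latter fact should be compared with the example of Lagarias and Pleasants \cite{LP}, which has $R(r)=O\big(r(\log r)^{2/d}(\log\log\log r)^{4/d}\big)$ and is not uniquely ergodic.

Several ingredients come from earlier work. Section I is a quantitative form of the stretching argument of \cite{BK1}, carried out directly on the discrete set as in \cite{CN}. Section II follows the scheme of \cite{LP,ACG,IV}, in which oscillations of densities are contracted from scale to scale. The new point there is Lemma \ref{key}, which improves the usual gain $H^{-d}$ to $H^{-d}(\log H)^2$. In Section III we get repetitivity by inserting a row that lists all local configurations, as in \cite{BD}. Our rows are inserted at overlapping ranges of scales, so they must also list one another. Section V realizes simplices as inverse limits, in the tradition of \cite{Dow,CP,CN}.

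Throughout, $d\geq2$, and a {\em cube} is a set $Q(x,s):=x+[-s/2,s/2)^d$. We write $|\cdot|$ for cardinality or volume. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line.

\heading{I}{Periodic jumps of density force extra stretching.}
To a configuration $\xi\in\{0,1\}^{\ZZ^d}$ we associate the Delone set
$$\mD_\xi:=\ZZ^d\cup\{z+e_1/3:\ \xi(z)=1\}.$$
Our examples will be of the form $3\mD_\xi\subset\ZZ^d$. For $0<\theta\leq1$, a {\em $\theta$-jump of size $B$} is a cube $Q$ of side $B$ that is a union of unit cubes $Q(z,1)$, $z\in\ZZ^d$, and satisfies
$$|\mD_\xi\cap Q|-|\mD_\xi\cap(Q+Be_1)|\geq\theta B^d.$$
In this section, $f:\mD_\xi\to\ZZ^d$ is an $L$-bi-Lipschitz bijection. We first show that the increments of $f$ across a jump cannot be nearly constant.

\begin{lem}\label{jump}
If $Q$ is a $\theta$-jump of size $B\geq CL^2/\theta$, then for every $w\in\RR^d$,
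$$\frac1{B^d}\sum_{z\in Q\cap\ZZ^d}\|f(z+Be_1)-f(z)-w\|^2\geq\frac{c\,\theta^3B^2}{L^2}.$$
\end{lem}

\begin{proof}
Let $Q':=Q+Be_1$. There is $C_1=C_1(d)\geq1$ such that, for $1\leq t\leq B$, at most $C_1tB^{d-1}$ points of $\mD_\xi\setminus Q'$ lie within distance $t$ of $Q'$. Take $t:=\theta B/(2C_1)$. By the hypothesis on $B$, we have $t\geq2L(L+\sqrt d)$. Call $z\in Q\cap\ZZ^d$ {\em good} if $\|f(z+Be_1)-f(z)-w\|\leq t/(2L)$, and {\em bad} otherwise.

Choose $w'\in\ZZ^d$ with $\|w-w'\|\leq\sqrt d$. The map $p\mapsto p':=f^{-1}(f(p)+w')$ is a permutation of $\mD_\xi$. If $z$ is good and $p\in\mD_\xi\cap Q(z,1)$, then
$$\|p'-(z+Be_1)\|\leq L\,\|f(p)+w'-f(z+Be_1)\|\leq L\Big(L+\sqrt d+\frac t{2L}\Big)\leq t.$$
So the number of such points $p$ is at most $|\mD_\xi\cap Q'|+\theta B^d/2$. Each unit cube contains at most two points of $\mD_\xi$, hence there are at least $\theta B^d/4$ bad points. Each of them contributes at least $t^2/(4L^2)$ to the sum.
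\end{proof}

For a positive integer $t$, put
$$\sigma(t):=\max_{z\in\ZZ^d}\frac{\|f(z+te_1)-f(z)\|}{t}\leq L.$$
The maximum is attained, as only finitely many vectors occur in the numerator.

\begin{prop}\label{stretch}
Let $B,P,T$ be positive integers such that $B$ divides $P$ and $P$ divides $T$, and let $H\geq P/B$. Assume that all the cubes $Q+Pz$, $z\in\ZZ^d$, are $\theta$-jumps of size $B$. If $B\geq CL^2/\theta$ and $T/P\geq CL^4H/\theta^3$, then
$$\sigma(B)^2-\sigma(T)^2\geq\frac{c\,\theta^3}{L^2H}.$$
\end{prop}

\begin{proof}
Choose $z_0$ such that $v:=(f(z_0+Te_1)-f(z_0))/T$ has norm $\sigma(T)$. After translating $Q$ by a vector of $P\ZZ^d$, all its points are within distance $2\sqrt dP$ of $z_0$. For $z\in Q\cap\ZZ^d$ and $0\leq k<T/B$, let
$$\Delta_k(z):=f(z+(k+1)Be_1)-f(z+kBe_1).$$
Then $\|\Delta_k(z)\|\leq B\sigma(B)$ and $\|\sum_k\Delta_k(z)-Tv\|\leq4\sqrt dLP$. Expanding the squares gives
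$$\sum_k\|\Delta_k(z)-Bv\|^2\leq TB\big(\sigma(B)^2-\sigma(T)^2\big)+8\sqrt dL^2PB.$$
Average over $z$, and apply Lemma \ref{jump} to the $T/P$ indices $k$ that are multiples of $P/B$. After dividing by $TB$, we get
$$\sigma(B)^2-\sigma(T)^2\geq\frac{c\,\theta^3}{L^2H}-8\sqrt dL^2\,\frac PT.$$
By the hypothesis on $T/P$, the last term is at most half of the preceding one.
\end{proof}

\heading{II}{Fast repetitivity forces averages to converge.}
Let $u:\RR^d\to[0,1]$ be a Borel function. A point $x'$ is an {\em $s$-copy} of $x$ if $u(x'+w)=u(x+w)$ for all $w\in Q(0,6s)$. A cube {\em displays} $x$ at scale $s$ if it contains $Q(x',6s)$ for some $s$-copy $x'$ of $x$. The next lemma is the source of the factor $\log\log r$.

\begin{lem}\label{key}
Let $H=2^J\geq24d$, with $J$ an integer, and let $s_j:=2^j$. Assume that, for $0\leq j\leq J$, every cube of side $Hs_j$ displays every point at scale $s_j$. Then the averages of $u$ over any two cubes of side $H^3$ differ by at most $1-cJ^2/H^d$.
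\end{lem}

\begin{proof}
Let $Q_0,Q_1$ be cubes of side $H^3$. Let $\eta$ be the sum of the average of $u$ over $Q_0$ and the average of $1-u$ over $Q_1$, and put $E:=\eta H^d$. We must show that $J\leq C\sqrt E$.

\vspace{0.15cm}
\noindent{\em Step 1: counting patterns.} At scale $s$, call $x$ {\em heavy} if $\int_{Q(x,s)}u\geq s^d/2$, and {\em light} if $\int_{Q(x,s)}u\leq s^d/2$. Call $x,y$ {\em compatible} if they have $s$-copies $x',y'$ such that $Q(x',s)$ meets $Q(y',s)$. Let $K_j^+$ (resp. $K_j^-$) be the largest size of a family of pairwise incompatible heavy (resp. light) points at scale $s_j$, and let $K_j:=\max\{K_j^+,K_j^-\}$.

Divide $Q_0$ into $n_j:=|Q_0|/(Hs_j)^d$ cubes of side $Hs_j$, which we call {\em $j$-boxes}. Each of them displays all members of an incompatible heavy family, and the corresponding cubes of side $s_j$ are disjoint. Hence $K_j^+s_j^d/2\leq\eta(Hs_j)^d$. Arguing likewise with $1-u$ on $Q_1$, we obtain
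$$1\leq K_j\leq2E.$$
In particular, $E\geq1/2$. For $K\in\{1,2,4,\ldots\}$, let $W_K:=\{j:K\leq K_j<2K\}$. We will prove that
\begin{equation}\label{level}
|W_K|\leq C\min\big\{K^{1/2}E^{1/4},\,K^{-1/2}E^{3/4}\big\}+5+\log_2E.
\end{equation}
This suffices, since summing over $K\leq2E$ gives
$$J+1\leq C\sqrt E+(2+\log_2E)(5+\log_2E)\leq C\sqrt E.$$

Assume that $W_K$ is nonempty, and let $s:=\max\{s_j:j\in W_K\}$. All but at most $5+\log_2E$ elements of $W_K$ belong to one of the two sets
$$W^\pm:=\{j\in W_K:\ K_j^\pm\geq K,\ \ s/s_j\geq16E\}.$$
We estimate $|W^+|$. The case of $W^-$ follows on replacing $u$ by $1-u$ and $Q_0$ by $Q_1$.

\vspace{0.15cm}
\noindent{\em Step 2: sorting the cubes of side $s$.} Let $\mX$ be a largest family of pairwise incompatible light points at scale $s$, so that $|\mX|<2K$. Divide $Q_0$ into cubes $q=Q(z_q,s)$. Call $q$ {\em good} if $z_q$ is light at scale $s$ and $Q(z_q,6s)\subset Q_0$. By maximality of $\mX$, to each good $q$ we can assign a point $x(q)\in\mX$ compatible with $z_q$. If $z',x'$ are copies of $z_q,x(q)$ that witness this, then
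\begin{equation}\label{nest}
Q(z',2s)\subset Q(x',4s)\subset Q(z',6s).
\end{equation}
For $x\in\mX$, let $M_x:=\int_{Q(x,4s)}u$, and let $N_x$ be the number of good $q$ with $x(q)=x$. The second inclusion in (\ref{nest}) gives $M_{x(q)}\leq\int_{Q(z_q,6s)}u$. Therefore
\begin{equation}\label{mass}
\sum_{x\in\mX}M_xN_x\leq6^d\eta\,|Q_0|.
\end{equation}

\vspace{0.15cm}
\noindent{\em Step 3: the constraint from a smaller scale.} Fix $j\in W^+$. Since $s\leq H\leq Hs_j$, each $j$-box is a union of cubes $q$. The number of $q$ whose center is not light is at most
$$2\eta|Q_0|/s^d=2E\,n_j\,(s_j/s)^d\leq n_j/4.$$
The three outer layers of $j$-boxes of $Q_0$ contain at most $6dn_j/H\leq n_j/4$ boxes. Thus at least $n_j/2$ of the $j$-boxes consist of good cubes only.

Let $\mY$ be a family of $K$ pairwise incompatible heavy points at scale $s_j$. For $y\in\mY$ and $x\in\mX$, write $y\prec x$ if $Q(x,4s)$ displays $y$ at scale $s_j$. Each of the boxes just found contains an $s_j$-copy of $y$, which lies in some good cube $q$. As $6s_j\leq s$, the cube $Q(z_q,2s)$ displays $y$. By the first inclusion in (\ref{nest}), $y\prec x(q)$. Hence $\sum_{x:\,y\prec x}N_x\geq n_j/2$, and so
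$$\sum_{x:\,y\prec x}\min\{1,N_x/n_j\}\geq\frac12.$$
For a given $x$, incompatibility shows that at most $\min\{K,2M_x/s_j^d\}$ points $y\in\mY$ satisfy $y\prec x$. Put $a_x:=2M_x/K$ and $b_x:=N_xH^d/|Q_0|$. Summing the last inequality over $y$ and dividing by $K$, we get
\begin{equation}\label{each}
\sum_{x\in\mX}\min\{1,a_xs_j^{-d}\}\,\min\{1,b_xs_j^d\}\geq\frac12.
\end{equation}

\vspace{0.15cm}
\noindent{\em Step 4: summing over the scales.} For $a,b\geq0$ and $\alpha\in\{1/4,3/4\}$, we have
$$\sum_j\min\{1,as_j^{-d}\}\min\{1,bs_j^d\}\leq C(ab)^\alpha.$$
Indeed, if $b>0$ the $j$-th term is at most $(ab)^\alpha\min\{(bs_j^d)^{-\alpha},(bs_j^d)^{1-\alpha}\}$, and we sum two geometric series. By (\ref{mass}), $\sum_xa_xb_x\leq CE/K$. So (\ref{each}) and H\"older's inequality yield
$$|W^+|\leq C\sum_{x\in\mX}(a_xb_x)^\alpha\leq C\,|\mX|^{1-\alpha}(E/K)^\alpha\leq CK^{1-2\alpha}E^\alpha.$$
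The two values of $\alpha$ give (\ref{level}).
\end{proof}

We now iterate the lemma. Given a Delone set $\mD$, a bounded Borel function $g:\RR^d\to\RR$ is {\em local of range $\rho$} if $g(x)$ depends only on $(\mD-x)\cap Q(0,\rho)$. We write $\osc g:=\sup g-\inf g$, and denote by $g_S(x)$ the average of $g$ over $Q(x,S)$. The function $g_S$ is local of range $\rho+S$.

\begin{prop}\label{decay}
There is $c_0=c_0(d)>0$ such that, if $\mD$ is $h$-repetitive and $g$ is local, then
$$\osc g_S=O\Big(e^{-c_0\Phi_h(\sqrt S)}+S^{-1/2}\Big)\qquad\mbox{as }S\to\infty.$$
The implied constant may depend on $\mD$, $h$ and $g$.
\end{prop}

\begin{proof}
Fix $r_0\geq1$ such that $g$ has range $r_0$ and $R(t)\leq t\,h(t)$ for $t\geq r_0$. Let $I_J$ be the set of $t\geq r_0$ for which $J$ is the least integer with $2^J\geq\max\{24d,10\sqrt d\,h(t)\}$. The nonempty sets $I_J$ are consecutive intervals covering $[r_0,\infty)$. On $I_J$ we have $h^{-d}\log h\leq CJ2^{-dJ}$.

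Let $H=2^J$. Suppose that $(\rho,H^4\rho)\subset I_J$ and that $G$ is a non-constant local function of range $\rho$. For $1\leq s\leq H$, the values of $G$ on a cube of side $6\rho s$ are determined by the patch of $\mD$ in the concentric ball of radius $t=4\sqrt d\rho s$. This radius lies in $I_J$, so $2R(t)<H\rho s$. Thus Lemma \ref{key} applies to $u(x):=(G(\rho x)-\inf G)/\osc G$, and gives
$$\osc G_{H^3\rho}\leq(1-cJ^22^{-dJ})\osc G.$$
This is also true for constant $G$. Notice that $G_{H^3\rho}$ is local of range $H^4\rho$.

Let $r:=\sqrt S\geq r_0$, and let $\ell_J$ be the measure of $I_J\cap[r_0,r]$ with respect to $dt/t$. This set contains at least $\ell_J/(4J)-1$ disjoint intervals of the form $(\rho,2^{4J}\rho)$. Starting from $g$, perform the above averaging for each of these intervals in increasing order, and call the result $g'$. Since $\sum_JJ^22^{-dJ}$ converges,
$$\osc g'\leq C\exp\Big(-c\sum_J\ell_JJ2^{-dJ}\Big)\osc g\leq Ce^{-c_0(\Phi_h(r)-\Phi_h(r_0))}\osc g.$$
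Finally, $g'$ is an average of translates of $g$ by vectors of length at most $Cr$. Hence $\|g_S-g'_S\|_\infty\leq C\|g\|_\infty\,r/S$, while $\osc g'_S\leq\osc g'$.
\end{proof}

\noindent{\em Proof of part} (i). We use the criterion of Burago and Kleiner \cite[Theorem 1.3]{BK2}, extended to all dimensions in \cite[Theorem 3.1]{ACG}. It states that $\mD$ is rectifiable if, for some $\varrho>0$,
\begin{equation}\label{BK}
\sum_{k\geq1}\ \sup_{x\in\RR^d}\left|\frac{|\mD\cap Q(x,2^k)|}{2^{kd}}-\varrho\right|<\infty.
\end{equation}
Take $g(x):=|\mD\cap Q(x,1)|$, so that $g_S(x)=S^{-d}|\mD\cap Q(x,S)|+O(1/S)$ uniformly in $x$. The intervals $[\inf g_{2^k},\sup g_{2^k}]$ are nested, so they have a common point $\varrho$. It is positive because $\mD$ is relatively dense. If $\Lambda(h)>\lambda_d^+:=2/c_0$, then Proposition \ref{decay} gives $\osc g_{2^k}=O(k^{-2})$, and (\ref{BK}) follows. $\hfill\square$

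\vspace{0.3cm}

\noindent{\em Proof of part} (iii). The functions $\mD'\mapsto\sum_{p\in\mD'}\varphi(p)$, with $\varphi\in C_c(\RR^d)$, are continuous on the hull and separate its points. Together with the constants, they generate a dense algebra of continuous functions. For $F$ in this algebra, $g(x):=F(\mD-x)$ is local. If $\Phi_h(\infty)=\infty$, then $\osc g_S\to0$. As the orbit of $\mD$ is dense in the hull, $\int F\,d\mu$ lies in $[\inf g_S,\sup g_S]$ for every invariant probability measure $\mu$ and every $S$. So this integral does not depend on $\mu$. $\hfill\square$

\heading{III}{Construction of Delone sets that repeat quickly.}
The same construction will serve for parts (ii) and (iv). It depends on the following data.
\begin{itemize}
\item[\bf(D1)] An unbounded gauge $h$ with $h(r)\leq(\log r)^{2/3}$ for large $r$. For $n\geq2$ we put $H_n:=h(9^{n-2})/(2\sqrt d)$, so that $H_n\leq n^{2/3}$ for large $n$.
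\item[\bf(D2)] A non-decreasing sequence of odd integers $b_n\geq9$, with $b_{2n}\leq\log H_n$ for large $n$. We put $B_0:=1$ and $B_{n+1}:=b_nB_n$.
\item[\bf(D3)] Alphabets $\mA_n=\{0,\ldots,q_n-1\}$, with $q_0=2$, $q_{n+1}-q_n\in\{0,1\}$ and $4q_{n+1}\leq b_n$.
\item[\bf(D4)] For each $a\in\mA_{n+1}$, a word $w_{n,a}$ over $\mA_n$, indexed by the integers $i$ with $|i|\leq(b_n-1)/2$. If $a\in\mA_n$, all its letters equal $a$. If $a\notin\mA_n$, it is constant for $|i|\leq4$, begins with $0$ and ends with $1$.
\end{itemize}
For the Main Theorem it is enough to keep in mind the case $b_n=9$, $q_n=2$, in which all words are constant.

An {\em $n$-cell} is a cube $Q(B_nz,B_n)$, $z\in\ZZ^d$. A {\em pattern} on a union of cells is a $\{0,1\}$-valued function on its integer points. Each $(n+1)$-cell consists of $b_n$ layers of $n$-cells, stacked in the direction $e_d$. We number the layers from $-(b_n-1)/2$ to $(b_n-1)/2$, and call this number the {\em height} of an $n$-cell.

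Fix a large integer $m_0$. For $m\geq m_0$, let $\pi(m)$ be the largest $N$ such that $B_N\leq H_mB_{m-1}$. Patterns of size $B_m$ will be repeated with period $B_{\pi(m)}$. The function $\pi$ is non-decreasing and, for $m_0$ large,
\begin{equation}\label{pi}
m<\pi(m)\leq m+\log H_m\leq2m,\qquad \frac{H_m}{b_{2m}^2}\leq\frac{B_{\pi(m)}}{B_m}\leq H_m.
\end{equation}
Let $\mM:=\{m\geq m_0:\pi(m+1)>\pi(m)\}$. Then $\pi$ is strictly increasing on $\mM$, and for each $m\geq m_0$ there is $m'\in\mM$ with
\begin{equation}\label{next}
m\leq m'<\pi(m')=\pi(m).
\end{equation}

By induction on $n$ we define three kinds of patterns of {\em level} $n$, all centered at the origin. When we speak of copies of a pattern of level $n$, we mean translates by vectors of $B_n\ZZ^d$.
\begin{itemize}
\item {\em Plain tiles} $\mP_{n,a}$, for $a\in\mA_n$, are supported on one $n$-cell. The tile $\mP_{0,a}$ is the symbol $a$. To get $\mP_{n+1,a}$, fill each $n$-cell of height $i$ with $\mP_{n,w_{n,a}(i)}$. Then, if $n+1=\pi(m)$ with $m\in\mM$, overwrite the result with the catalogue $\mC_m$, centered at $3B_ne_d$.

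\item {\em Entries} $\mE_{n,m,a}$ are defined for $a\in\mA_n$ and $m\in\mM$ with $m<n<\pi(m)$. The {\em core} of the entry is the union of the $n$-cells that meet the support of $\mC_m$. It is a single row in the direction $e_1$. Fill these cells, and all $n$-cells adjacent to them (also diagonally), with $\mP_{n,a}$. Then overwrite with $\mC_m$, centered at the origin.

\item The {\em catalogue} $\mC_n$ is defined for $n\in\mM$. Place side by side, in the direction $e_1$, all entries of level $n$ and all the $q_n^{3^d}$ arrays of $3\times\cdots\times3$ plain tiles of level $n$. If necessary, add one slice of plain tiles to make the length odd. The support is a box of $k_n\times3\times\cdots\times3$ cells of level $n$, with $k_n$ odd.
\end{itemize}
The induction makes sense provided that each catalogue fits into the place reserved for it. The next lemma checks this as the induction proceeds. For $n\in\mM$, let
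$$v_n:=3^{d-1}k_n\big(B_n/B_{\pi(n)}\big)^d$$
be the proportion of a $\pi(n)$-cell taken by one copy of $\mC_n$. For $n\notin\mM$, put $v_n:=0$.

\begin{lem}\label{size}
If $m_0$ is large enough, then for all $n\in\mM$ we have $\pi(n)\geq n+2$, and $\mC_n$ fits into one cell of level $\pi(n)-1$. Moreover,
\begin{equation}\label{v}
v_n\leq9^{\,n-\pi(n)}\qquad\mbox{and}\qquad v_n\leq C\,b_{2n}^{\,3^d+2d}\,\frac{\log H_n}{H_n^d}.
\end{equation}
\end{lem}

\begin{proof}
The entry $\mE_{n,m,a}$ is at most $4+k_mB_m/B_n$ cells long. By (\ref{pi}), at most $\log H_n$ indices $m$ satisfy $m<n<\pi(m)$. Also, $q_n\sum_{m<n}B_m/B_n\leq9q_n/(8b_{n-1})\leq1/2$. Hence
$$k_n\leq1+3q_n^{3^d}+4q_n\log H_n+\frac12\max_{m\in\mM,\,m<n}k_m,$$
where an empty maximum is zero. By induction, $k_n\leq16\,q_n^{3^d}\log H_n$. For $m_0$ large, (D2) and (\ref{pi}) now give
$$3\leq k_n\leq16(\log H_n)^{3^d+1}\leq\frac{H_n}{(\log H_n)^3}\leq\frac{B_{\pi(n)-1}}{B_n}.$$
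This proves the first two claims. It also gives $v_n\leq\frac19(3B_n/B_{\pi(n)})^{d-1}\leq9^{n-\pi(n)}$. The last estimate follows from the bound on $k_n$ and (\ref{pi}).
\end{proof}

The central $n$-cell of $\mP_{n+1,0}$ carries $\mP_{n,0}$. So there is a unique $\xi\in\{0,1\}^{\ZZ^d}$ that extends all the tiles $\mP_{n,0}$. We need to know that the catalogues omit nothing that occurs in $\xi$. Call a pattern on a union of $n$-cells {\em $n$-admissible} if each of its $n$-cells either carries a plain tile, or lies in the core of a copy of an entry of level $n$ contained in the pattern.

\begin{lem}\label{adm}
The configuration $\xi$ is $n$-admissible for every $n$.
\end{lem}

\begin{proof}
It suffices to show that plain tiles and entries of level $n+1$ are $n$-admissible. Indeed, $(n+1)$-admissibility then implies $n$-admissibility, so $\mP_{N,0}$ is $n$-admissible for all $N\geq n$.

Let $a\in\mA_{n+1}$ and $a':=w_{n,a}(0)$. All $n$-cells of $\mP_{n+1,a}$ are plain, with one possible exception if $n+1=\pi(m')$ for some $m'\in\mM$. The exceptional cell has height $3$. Together with its neighbors, which have heights $2,3,4$, it forms a copy of $\mE_{n,m',a'}$. Thus $\mP_{n+1,a}$ is $n$-admissible.

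The entry $\mE_{n+1,m,a}$ is obtained by writing $\mC_m$ over an array of tiles $\mP_{n+1,a}$. Before this is done, the $n$-cells of heights $-1,0,1$ all carry $\mP_{n,a'}$, and they belong to none of the entries found in the preceding paragraph. Since $m\leq n$, the catalogue $\mC_m$ meets only cells of these three heights. If $m=n$, some of them are replaced by $\mC_n$, which is $n$-admissible by construction. If $m<n$, then writing $\mC_m$ creates a copy of $\mE_{n,m,a'}$ within these three layers, and changes nothing outside its core. In both cases the result is $n$-admissible.
\end{proof}

An entry of level $n$ differs from an array of plain tiles only in a central slab of thickness at most $3B_{n-1}$. So Lemma \ref{adm} has the following consequence.
\begin{itemize}
\item[$(\ast)$] For $n\geq1$, each $n$-cell of $\xi$ agrees with some plain tile $\mP_{n,a}$ outside its $(n-1)$-cells of heights $-1,0,1$.
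\end{itemize}
In particular, for $m\in\mM$, {\em every} $\pi(m)$-cell of $\xi$ contains $\mC_m$ at the same place, at height $3$. Let $\Omega_m$ be the union of the supports of these copies. It is a $B_{\pi(m)}\ZZ^d$-periodic union of $m$-cells, of density $v_m$.

\begin{lem}\label{rep}
The Delone sets $\mD_\xi$ and $3\mD_\xi$ are $h$-repetitive.
\end{lem}

\begin{proof}
Let $B_{m-1}<2r\leq B_m$ with $m\geq m_0$, and take $m'$ as in (\ref{next}). A ball of radius $r$ lies in a block of $2\times\cdots\times2$ cells of level $m'$. By Lemma \ref{adm}, either all these cells are plain, or the block meets the core of an entry and is therefore contained in that entry. In both cases the pattern of the block occurs in $\mC_{m'}$, hence in every $\pi(m)$-cell. Each ball of radius $\sqrt dB_{\pi(m)}$ contains such a cell. Since $r>9^{m-2}$, we get
$$R(r)\leq\sqrt d\,H_mB_{m-1}\leq r\,h(9^{m-2})\leq r\,h(r).$$
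The repetitivity function of $3\mD_\xi$ is $3R(r/3)$, which is at most $r\,h(r)$ for large $r$.
\end{proof}

It remains to see how much contrast survives. As is customary for Toeplitz arrays, we consider the set of {\em holes}
$$Z_n:=\ZZ^d\setminus\bigcup_{m\in\mM,\ \pi(m)\leq n}\Omega_m.$$
It is $B_n\ZZ^d$-periodic, and its density $\theta_n$ is non-increasing in $n$. By induction, the tiles $\mP_{n,0}$ and $\mP_{n,1}$ agree outside $Z_n$, and on $Z_n$ they equal $0$ and $1$, respectively. For $m\in\mM$, the catalogue $\mC_m$ contains $\mP_{m,1}$ followed by $\mP_{m,0}$ in the direction $e_1$. Therefore:
\begin{itemize}
\item[$(\ast\ast)$] For $m\in\mM$, there is an $m$-cell all of whose translates by $B_{\pi(m)}\ZZ^d$ are $\theta_m$-jumps of size $B_m$.
\end{itemize}

\begin{lem}\label{holes}
For all $n$, we have $\theta_n\geq\exp\big(-4\sum_{m\leq n}v_m\big)$.
\end{lem}

\begin{proof}
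We have $\theta_0=1$, and $\theta_n$ changes only at the levels $\pi(m)$, $m\in\mM$. The set $\Omega_m\cap Z_{\pi(m)-1}$ is contained in $\Omega_m\cap Z_m$, which has density $v_m\theta_m$. Hence
$$\theta_{\pi(m)-1}-\theta_{\pi(m)}\leq v_m\theta_m.$$
We claim that $\theta_m\leq2\theta_{\pi(m)-1}$ for all $m\in\mM$. Assume this for the smaller elements of $\mM$. If $k\in\mM$ and $k<m<\pi(k)$, then $\theta_k\leq2\theta_{\pi(k)-1}\leq2\theta_m$, and $v_k\leq9^{k-m-1}$ by (\ref{v}). Summing over these $k$, we get
$$\theta_m-\theta_{\pi(m)-1}\leq\sum_kv_k\theta_k\leq\theta_m/36,$$
which proves the claim. Thus $\theta_{\pi(m)}\geq(1-2v_m)\theta_{\pi(m)-1}\geq e^{-4v_m}\theta_{\pi(m)-1}$, and the lemma follows.
\end{proof}

\heading{IV}{Slow loss of contrast prevents rectifiability.}
A catalogue uses a proportion of about $H_n^{-d}\log H_n$ of the volume, whereas Proposition \ref{stretch} extracts from it a gain of order $\theta_n^3/H_n$. For $d\geq2$, this leaves room for $\theta_n$ to decay like a small power of $n$.

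\begin{prop}\label{nonrect}
If $\theta_M\geq M^{-1/12}$ for infinitely many $M$, then $\mD_\xi$ is not rectifiable.
\end{prop}

\begin{proof}
Suppose that $f:\mD_\xi\to\ZZ^d$ is an $L$-bi-Lipschitz bijection, and take a large $M$ as in the statement. By (\ref{pi}) and (\ref{next}), for $M/2\leq m\leq M$ the interval $[m,m+\log M]$ contains $\pi(m)$ and meets $\mM$. So there are $m_1<\cdots<m_p$ in $\mM\cap[M/2,M]$ with
$$m_{i+1}\geq\pi(m_i)+\log M\qquad\mbox{and}\qquad p-1\geq cM/\log M.$$
In view of $(\ast\ast)$, we may apply Proposition \ref{stretch} with
$$B=B_{m_i},\quad P=B_{\pi(m_i)},\quad T=B_{m_{i+1}},\quad H=M^{2/3},\quad\theta=M^{-1/12}.$$
Its hypotheses hold for large $M$, since $B\geq9^{M/2}$, $T/P\geq9^{\log M}\geq M^2$ and $H/\theta^3=M^{11/12}$. Adding the resulting inequalities, we obtain
$$L^2\geq\sigma(B_{m_1})^2-\sigma(B_{m_p})^2\geq\frac{c\,M^{1/12}}{L^2\log M}.$$
This is false for large $M$.
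\end{proof}

\noindent{\em Proof of part} (ii). The gauge $h_*(r):=(\log r)^{1/d}(\log\log r)^{2/d}$ has $\Phi_{h_*}(r)\sim\frac1d\log\log\log r$. The function $t^{-d}\log t$ decreases on $[2,\infty)$, so
$$\max\{\Phi_h,\Phi_{h_*}\}\leq\Phi_{\min\{h,h_*\}}\leq\Phi_h+\Phi_{h_*}.$$
Replacing $h$ by $\min\{h,h_*\}$ therefore does not change $\Lambda(h)$, and allows us to assume that $h\leq h_*$ and $\Phi_h(\infty)=\infty$. Since $\Lambda(h)$ is finite, $h$ is unbounded. Thus (D1) holds.

Perform the construction with $b_n=9$ and $q_n=2$. The set $3\mD_\xi\subset\ZZ^d$ is $h$-repetitive by Lemma \ref{rep}, hence uniquely ergodic by part (iii). By (\ref{v}), for $n\in\mM$ we have
$$v_n\leq C\big(\Phi_h(9^{n-2})-\Phi_h(9^{n-3})\big).$$
So Lemma \ref{holes} gives $\theta_M\geq\exp(-C_2\Phi_h(9^M))$, where $C_2$ depends only on $d$. Let $\lambda_d^-:=1/(13C_2)$. If $\Lambda(h)<\lambda_d^-$, then for infinitely many $M$,
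$$C_2\Phi_h(9^M)\leq\frac1{13}\log\log9^{M+1}\leq\frac1{12}\log M.$$
By Proposition \ref{nonrect}, $3\mD_\xi$ is not rectifiable. $\hfill\square$

\vspace{0.3cm}

This completes the proof of the Main Theorem.

\heading{V}{Realizing every simplex when the integral converges.}
Assume that $\Phi_h(\infty)<\infty$, and let $\mK$ be a Choquet simplex. As $\Lambda(h)=0$, part (ii) settles the case where $\mK$ is a point, so we exclude it.

Replacing $h$ by $\min\{h,(\log r)^{2/3}\}$ keeps the integral finite, because $2d/3>1$. So we may assume (D1), and we have $\sum_nH_n^{-d}\log H_n<\infty$. Choose $b_n\to\infty$ so slowly that (D2) holds and the last expression in (\ref{v}) is still summable. Then $\sum_nv_n<\infty$ for any choice of (D3) and (D4). By Lemmas \ref{rep} and \ref{holes} and Proposition \ref{nonrect}, the set $3\mD_\xi$ is $h$-repetitive and non-rectifiable. It remains to choose the words and to identify the invariant measures.

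Let $\triangle_q$ be the simplex of probability vectors on $\{0,\ldots,q-1\}$, with the $\ell^1$ distance. We identify letters with vertices. Affine maps between such simplices are $1$-Lipschitz. By a theorem of Lazar and Lindenstrauss \cite[Corollary to Theorem 5.2]{LL}, if $\mK$ has infinite dimension, then it is the inverse limit of a sequence of affine surjections $\triangle_{q+1}\to\triangle_q$, $q\geq2$. Each vertex of $\triangle_q$ is the image of a vertex. So, after relabelling, we may assume that these maps fix $0,\ldots,q-1$ and send $q$ to some $p_q\in\triangle_q$. If $\mK$ has finite dimension, we use a finite sequence of such maps, with arbitrary $p_q$.

We introduce the letter $q$ in $\mA_{n_q+1}$, for a sequence of levels $n_2<n_3<\cdots$. Since $b_n\to\infty$, we can take $n_q$ so large that (D3) holds and that some word $w_{n_q,q}$ as in (D4) has its vector of letter frequencies within $2^{-q}$ of $p_q$. Let $\psi_n:\triangle_{q_{n+1}}\to\triangle_{q_n}$ be the above surjection if $n=n_q$, and the identity otherwise. Then
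$$\mK\cong\varprojlim\,(\triangle_{q_n},\psi_n).$$
Write $\psi_{n,N}:=\psi_n\circ\cdots\circ\psi_{N-1}$, and put
$$\tau_n:=\frac6{b_n}+2\sum_{m\geq n}v_m+\sum_{q:\,n_q\geq n}2^{-q}.$$
Notice that $\tau_n\to0$.

Let $X\subset\{0,1\}^{\ZZ^d}$ be the orbit closure of $\xi$. We first check that the cells can be recovered from any element of $X$.

\begin{lem}\label{grid}
For each $N$, the rule $\xi(\cdot+z)\mapsto z\bmod B_N$ defines a map that extends continuously to $X$.
\end{lem}

\begin{proof}
We may assume that $N=\pi(m)$ with $m\in\mM$. Suppose that $\xi(\cdot+z_i)\to\zeta$, with $z_i\equiv z\bmod B_N$ for all $i$. It suffices to show that $\zeta$ determines $z\bmod B_N$.

Let $n\leq N$. If $y\notin Z_n$, then $\xi$ is constant on $y+B_n\ZZ^d$. On the other hand, each of $\mP_{n,0}$ and $\mP_{n,1}$ occurs in a relatively dense set of $n$-cells of $\xi$, as both occur in every catalogue of level at least $n$. Hence $Z_n-z$ is exactly the set of $y$ such that $\zeta$ is not constant on $y+B_n\ZZ^d$.

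Thus $\zeta$ determines $Y-z$, where $Y:=Z_{N-1}\setminus Z_N$. The set $Y$ contains $3B_{N-1}e_d$, because $0\in Z_{N-1}$. Modulo $B_N$, it lies in a single cube of side at most $B_N/9$. If $w$ is a period of $Y$, all multiples of $w$ are therefore within $B_N/9$ of $B_N\ZZ^d$ in each coordinate. This forces $w\in B_N\ZZ^d$, as required.
\end{proof}

Every $\zeta\in X$ is thus divided into $n$-cells in a continuous and equivariant way, and $(\ast)$ holds for $\zeta$. By (D4) and induction, distinct letters give plain tiles of level $n\geq1$ that differ in their top or bottom layer. So the letter $a$ in $(\ast)$ is unique. We call it the {\em label} of the cell.

\begin{lem}\label{labels}
Let $N>n\geq1$. In an $N$-cell with label $a$, the distribution of the labels of the $n$-cells is within $\tau_n$ of $\psi_{n,N}(a)$.
\end{lem}

\begin{proof}
By $(\ast)$, replacing the cell by $\mP_{N,a}$ affects a proportion at most $3/b_{N-1}\leq3/b_n$ of its $n$-cells. The tile $\mP_{N,a}$ is obtained in two stages. First we form the array of plain tiles of level $n$ prescribed by iterating the words. Its distribution of labels is within $\sum_{q:\,n_q\geq n}2^{-q}$ of $\psi_{n,N}(a)$. Then we write catalogues on the sets $\Omega_m$ with $n<\pi(m)\leq N$. Those with $m<n$ meet only $(n-1)$-cells of heights $-1,0,1$, so they change no label. Those with $m\geq n$ cover a proportion at most $\sum_{m\geq n}v_m$ of the $n$-cells.
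\end{proof}

\noindent{\em Proof of part} (iv). Every $\zeta\in X$ takes the value $0$, so $\ZZ^d$ is the only translate of $\ZZ^d$ contained in $\mD_\zeta$. Hence the hull of $\mD_\xi$ is the suspension of $X$, and the two systems have affinely homeomorphic sets of invariant probability measures. We may therefore work with $X$.

For a probability measure $\mu$ on $X$, let $\mu_n\in\triangle_{q_n}$ be the law of the label of the $n$-cell containing the origin. It depends continuously and affinely on $\mu$. If $\mu$ is invariant, then given the pattern of the $N$-cell containing the origin, the position of the origin in this cell is uniformly distributed. So Lemma \ref{labels} gives
$$\|\mu_n-\psi_{n,N}(\mu_N)\|_1\leq\tau_n\qquad(N>n\geq1).$$
Consequently the limits $\Theta_n(\mu):=\lim_{N}\psi_{n,N}(\mu_N)$ exist, uniformly in $\mu$, and satisfy $\|\Theta_n(\mu)-\mu_n\|_1\leq\tau_n$. They define a continuous affine map $\Theta$ from the set of invariant probability measures to $\varprojlim(\triangle_{q_n},\psi_n)$. By compactness, it only remains to show that $\Theta$ is bijective.

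Let $F:X\to\RR$ depend on finitely many coordinates. By $(\ast)$, the averages of $F$ over the positions of two $n$-cells with the same label differ by $O(1/b_{n-1})$. Hence there are numbers $F_n(a)$, bounded by $\|F\|_\infty$, such that every invariant $\mu$ satisfies
$$\int F\,d\mu=\sum_a\mu_n(a)F_n(a)+o(1)\qquad\mbox{as }n\to\infty.$$
If $\Theta(\mu)=\Theta(\mu')$, then $\|\mu_n-\mu_n'\|_1\leq2\tau_n\to0$, so $\int F\,d\mu=\int F\,d\mu'$. Thus $\Theta$ is injective.

Finally, let $(x_n)$ be a point of the inverse limit. For $N\in\mM$, each $a\in\mA_N$ is the label of some $N$-cell of $\xi$. Let $\nu^{N,a}$ be the law of $\xi(\cdot+z)$, where $z$ is uniformly distributed in such a cell, and put $\nu^N:=\sum_ax_N(a)\,\nu^{N,a}$. Any weak limit $\mu$ of the measures $\nu^N$ along a subsequence is invariant. By Lemma \ref{labels}, $\|\nu^N_n-x_n\|_1\leq\tau_n$ for $n<N$, so $\|\mu_n-x_n\|_1\leq\tau_n$ for all $n\geq1$. This gives $\Theta(\mu)=(x_n)$, and $\Theta$ is surjective. $\hfill\square$

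\end{document}
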